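\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\RFM}{\mathcal{RFM}}
\newcommand{\ADR}{\mathcal{ADR}}
\newcommand{\ms}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\Der}{Der}

\title[Beyond addition, deletion and restriction]
{Free arrangements beyond\\ addition, deletion and restriction}
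\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a free arrangement of $13$ planes defined over $\QQ$ cannot be obtained from empty arrangements by the Addition-Deletion Theorem, even if all three of its implications may be used, in all dimensions and for all complex multiarrangements. No arrangement in $\CC^3$ with fewer planes has this property. The property is strictly stronger than the failure of recursive freeness: we also give a simple arrangement which is not recursively free, but is recursively free as a multiarrangement.
\end{abstract}

\maketitle

\section{Introduction}

Terao's Addition-Deletion Theorem \cite{T80} consists of three implications: addition, deletion and restriction. The first one generates the \emph{inductively free} arrangements, and the first two generate the \emph{recursively free} arrangements \cite[4.3]{OT}. It was asked in \cite[3.6]{Z87} and \cite[4.3]{OT} whether all free arrangements are recursively free. Cuntz and Hoge \cite{CH} answered this with a counterexample of $27$ planes in $\CC^3$. Abe, Cuntz, Kawanoue and Nozawa \cite{ACKN} then found a one-parameter family of counterexamples with $13$ planes, and proved that $13$ is the minimum in $\CC^3$. M\"ucksch \cite{M} determined the counterexamples among the complex reflection arrangements.

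These results exclude chains of free simple arrangements in one fixed vector space. They leave open whether the Addition-Deletion Theorem suffices to construct every free arrangement, because two other routes remain. One may construct a pair of free arrangements in a larger space and apply the restriction part. One may also pass through multiarrangements, for which Abe, Terao and Wakefield \cite{ATW08} proved the same theorem; its addition and deletion parts generate the \emph{recursively free multiarrangements} of Hoge, R\"ohrle and Schauenburg \cite{HRS}.

Let $\ADR$ be the class generated by all three implications, for complex multiarrangements of all dimensions (Def.~\ref{def:classes}). We prove that, among simple arrangements,
\begin{center}
recursively free \quad$\subsetneq$\quad $\ADR$ \quad$\subsetneq$\quad free.
\end{center}
Both inclusions are separated by members of the family of \cite{ACKN}, which we write as $\Xc_a$. If $a^3=3a+1$, then $\Xc_a$ is not recursively free, but a detour through multiplicities reaches it (Thm.~\ref{thm:detour}). So the obstruction used in \cite{CH} and \cite{ACKN} can really be circumvented. Our main result, Thm.~\ref{thm:main}, is that $\Xc_a\notin\ADR$ for all but finitely many real $a$, for instance for $a=1000$. The number of planes is optimal in $\CC^3$, and there are irreducible examples over $\QQ$ in every rank at least three.

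The proof has two steps. We first determine the infinite set $\Mc$ of all free multiarrangements that can be reached from $\Xc_a$ by additions and deletions. We then show that if the restriction in a free triple belongs to $\Mc$, then the other two members of the triple already have a localization in $\Mc$. No computer calculation is needed.

\section{Preliminaries}

We work over $\CC$, and refer to \cite{OT} and \cite{ATW08} for the basic notions.

\begin{defin}
A \emph{multiarrangement} $(\Ac,m)$ is a finite set $\Ac$ of linear hyperplanes $H=\ker\alpha_H$ in a vector space $V$ with a map $m:\Ac\to\ZZ_{>0}$. It is \emph{simple} if $m=1$. With $S=S(V^*)$, it is \emph{free} if
\[ D(\Ac,m)=\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_H^{m(H)}S\text{ for all }H\in\Ac\} \]
is a free $S$-module. The polynomial degrees of a homogeneous basis then form the multiset $\exp(\Ac,m)$ of \emph{exponents}. Their sum is $|m|=\sum_H m(H)$.

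We call $w=m-1$ the \emph{weight}, and a hyperplane \emph{thick} if its weight is positive.
\end{defin}

The multiples of the Euler derivation $\theta_E$ in $D(\Ac,m)$ are generated by $\prod_H\alpha_H^{w(H)}\cdot\theta_E$, which has degree $|w|+1$. Multiarrangements of rank at most two are free. If $(\Ac,m)$ is free, then so is its \emph{localization} $(\Ac_U,m)$, where $\Ac_U$ is the set of hyperplanes containing a subspace $U$.

Fix $H\in\Ac$. The \emph{deletion} $(\Ac',m')$ is obtained by lowering $m(H)$ by one, and removing $H$ if $m(H)=1$. We call $(\Ac,m)$ and $(\Ac',m')$ \emph{neighbours}. Let $\Ac''=\{K\cap H\mid K\in\Ac\setminus\{H\}\}$. For $Y\in\Ac''$, the module $D(\Ac_Y,m)$, taken in $V/Y$, has a homogeneous basis $\theta_Y,\psi_Y$ such that $\alpha_H$ divides $\psi_Y$ but not $\theta_Y$. The \emph{Euler multiplicity} $m^*(Y)$ is the degree of $\theta_Y$. Thus it is the exponent of $(\Ac_Y,m)$ which is unchanged by the deletion. The \emph{restriction} is $(\Ac'',m^*)$. These operations commute with localization at subspaces of $H$.

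\begin{theor}[{\cite[Thms.~0.4, 0.6, 0.8]{ATW08}}]\label{adddel}
Each of the following statements follows from the other two:
\begin{enumerate}
\item $(\Ac,m)$ is free with exponents $\ms{d_1,\ldots,d_{n-1},d_n}$,
\item $(\Ac',m')$ is free with exponents $\ms{d_1,\ldots,d_{n-1},d_n-1}$,
\item $(\Ac'',m^*)$ is free with exponents $\ms{d_1,\ldots,d_{n-1}}$.
\end{enumerate}
If $(\Ac,m)$ and $(\Ac',m')$ are free, then all three hold for suitable $d_i$, and the restriction map $D(\Ac,m)\to D(\Ac'',m^*)$ is surjective.
\end{theor}

When the three statements hold we speak of a \emph{free triple}.

\begin{defin}\label{def:classes}
Let $\ADR$ be the smallest class of multiarrangements which contains the empty arrangements of all dimensions, and which contains the third member of a free triple whenever it contains two of them.

If one allows this rule only when the restriction is one of the two given members, one obtains the class $\RFM$ of \emph{recursively free multiarrangements} \cite{HRS}. If moreover only simple arrangements are allowed, one obtains the \emph{recursively free} arrangements.
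\end{defin}

We use four further facts.
\begin{itemize}
\item[(A)] If $\Ac$ is simple and $H\in\Ac$, the Ziegler multiplicity on $\Ac''$ is $\kappa(Y)=|\Ac_Y|-1$. Every $\theta\in D(\Ac)$ with $\theta(\alpha_H)=0$ restricts to an element of $D(\Ac'',\kappa)$. If $\Ac$ is free with exponents $\ms{1,d_2,\ldots,d_n}$, then $(\Ac'',\kappa)$ is free with exponents $\ms{d_2,\ldots,d_n}$ \cite[Thm.~11]{Z89}.
\item[(B)] If $\Ac$ is simple in $\CC^3$, $\exp(\Ac'',\kappa)=\ms{d_2,d_3}$, and the characteristic polynomial of $\Ac$ is $(t-1)(t-d_2)(t-d_3)$, then $\Ac$ is free \cite[Cor.~3.3]{Y05}.
\item[(C)] If $H$ is the only thick hyperplane, then $(\Ac,m)$ is free if and only if $\Ac$ is. Indeed, $D(\Ac,m)=S\alpha_H^{w(H)}\theta_E\oplus\{\theta\in D(\Ac)\mid\theta(\alpha_H)=0\}$.
\item[(D)] View a multiarrangement in $\CC^3$ as a set of projective lines. If it is free with exponents $\ms{d_1,d_2,d_3}$, then
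\[ d_1d_2+d_1d_3+d_2d_3=\sum_P d_1^Pd_2^P, \]
where $P$ runs through the intersection points and $d_1^P,d_2^P$ are the nonzero exponents of the localization at $P$ \cite[Cor.~4.6]{ATW07}.
\end{itemize}

Now consider $k\ge2$ lines through the origin of $\CC^2$ with weight $w$ and exponents $d_1\le d_2$. We call $w$ \emph{small} if $|w|\le k-1$ or at most one line is thick. The \emph{gain} is
\[ d_1d_2-(|w|+1)(k-1). \]
For $k=2$ it is the product of the two weights. The next lemma is well known, see \cite{WY}.

\begin{lemma}\label{small}
Every derivation of degree less than $k-1$ in the module is a multiple of $\theta_E$, and the gain is nonnegative. If $w$ is small, then the exponents are $\ms{|w|+1,k-1}$, and the module contains a derivation of degree $k-1$ which is not a multiple of $\theta_E$.
\end{lemma}
\begin{proof}
All $k$ linear forms divide $y\theta(x)-x\theta(y)$, which gives the first claim. Hence $d_1\ge\min(|w|+1,k-1)$, and the gain is nonnegative since $d_1+d_2=|w|+k$. If $|w|\le k-2$, the multiple of $\theta_E$ of degree $|w|+1$ has minimal degree, so it is part of a basis. If $|w|=k-1$, then $d_1=k-1$ because $d_1+d_2=2k-1$, and there is no nonzero multiple of $\theta_E$ in this degree. The case of one thick line follows from the decomposition in (C).
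\end{proof}

\begin{lemma}\label{residue}
Let the lines have coordinates $t_1=\infty,t_2,\ldots,t_k$, where $t=x/y$, and weights $w_1,\ldots,w_k$ with $|w|=k$. Let $\omega$ be the sum of the constant terms of the Laurent expansions of $\prod_{i\ge2}(t-t_i)^{1-w_i}$ at $t_2,\ldots,t_k$. If $\omega\ne0$, then the exponents are $\ms{k,k}$.
\end{lemma}
\begin{proof}
Otherwise the module contains some $\theta\ne0$ of degree $k-1$, which cannot be a multiple of $\theta_E$. Put $h=\theta(y)/y$ and $q=\prod_{i\ge2}(x-t_iy)$. Then $\theta-h\theta_E$ is a nonzero constant times $q\,\partial_x$, so after scaling $\theta=h\theta_E-q\,\partial_x$. Set $y=1$ and $\beta=\prod_{i\ge2}(t-t_i)^{w_i}$. The conditions on $\theta$ say that $\deg h\le k-2-w_1=\deg\beta-2$ and that $h\equiv q/(t-t_i)$ modulo $(t-t_i)^{w_i}$. By the first condition the residues of $h/\beta$ add up to $0$. By the second they add up to $\omega$.
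\end{proof}

\section{The counterexamples}

\subsection{The arrangements}

\begin{defin}
For $a\in\RR\setminus\{0,-1\}$ put $b=-1/(1+a)$, $c=-(1+a)/a$ and $R=\{a,b,c\}$. \emph{We always assume that $|a|,|b|,|c|,1$ are pairwise distinct}, which excludes finitely many $a$. The arrangement $\Xc=\Xc_a$ in $\CC^3$ consists of
\[ C_i=\ker x_i,\qquad L_{i,r}=\ker(x_{i+1}-rx_{i+2}),\qquad E=\ker(x_0+x_1+x_2) \]
for $i\in\ZZ/3\ZZ$ and $r\in R$. We call the $C_i$ \emph{sides} and the $L_{i,r}$ \emph{cevians}. The three cevians $L_{i,r}$ with fixed $i$ form \emph{row} $i$.
\end{defin}

This is the family of \cite{ACKN} in different coordinates. We have
\[ abc=1,\qquad a+1/b=b+1/c=c+1/a=-1, \]
and everything is invariant under cyclic permutations of the indices, and of $a,b,c$. Put
\[ f(t)=(t-a)(t-b)(t-c)=t^3-\sigma t^2+\tau t-1. \]
Then $\sigma+\tau=-3$ and $\tau-\sigma=f(1)\ne0$.

Off the sides we use the coordinates $\xi_i=x_{i+1}/x_{i+2}$, whose product is $1$. The intersection points of $\Xc$ in the projective plane are:
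\begin{itemize}
\item three \emph{vertices} $v_i$, where $v_i$ lies on row $i$ and on $C_{i+1},C_{i+2}$;
\item six \emph{inner points}, where $(\xi_0,\xi_1,\xi_2)$ is a permutation of $(a,b,c)$. Each lies on one cevian of each row. The even permutations also lie on $E$ and are quadruple points, and the odd ones are triple points;
\item the double points $C_i\cap L_{i,r}$ and $C_i\cap E$, and the \emph{diagonal} double points $L_{i,r}\cap L_{j,r}$, whose third coordinate is $r^{-2}$.
\end{itemize}
Write $k_P$ for the number of lines through $P$. Every line of $\Xc$ contains six intersection points, and $\sum_P(k_P-1)=48$. The cevians are the edges of the complete bipartite graph between the quadruple and the triple points. Any two rows form a hexagon in this graph, and the third row joins its opposite corners.

For general $a$ the next lemma is due to \cite{ACKN}. We need it for specific values too.

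\begin{lemma}\label{basic}
The arrangement $\Xc$ is free with exponents $\ms{1,6,6}$. Every complex line $H\notin\Xc$ meets $\Xc$ in at least eight points. In particular, $\Xc$ is not recursively free.
\end{lemma}
\begin{proof}
The characteristic polynomial is $(t-1)(t-6)^2$. The Ziegler multiplicity on a side is $4$ at $\infty,0$ and $1$ at $a,b,c,-1$. In Lemma~\ref{residue}, $\omega$ is the coefficient $\tau-\sigma$ of $t^2$ in $(t+1)f(t)$. So $\Xc$ is free by (B).

For the second claim we show that $\sum_{P\in H}(k_P-1)\le5$. If $H$ contains $v_i$, it is given by $\xi_i=t$ with $t\notin R$. It contains a further intersection point only if $t$ is one of the distinct numbers $a^{-2},b^{-2},c^{-2},-1$, and then just one double point.

Assume that $H$ contains no vertex. Let $\eta_i$ be the value of $\xi_i$ at $H\cap C_i$. Then $\eta_0\eta_1\eta_2=-1$, and $H$ has the equation $\xi_0/\eta_0+\eta_1/\xi_1=1$. The point $H\cap C_i$ is a double point of $\Xc$ exactly if $\eta_i\in\Gamma:=R\cup\{-1\}$. The only triple in $\Gamma$ with product $-1$ is $(-1,-1,-1)$, which belongs to $E$. So $H$ contains at most two double points on the sides. It also contains at most three diagonal points, one for each $r$. This settles the case without inner points. In the other cases we use that no two points of $H$ lie on a common line of $\Xc$.

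Suppose $H$ contains a quadruple point, say $(a,b,c)$. It contains no other inner point, so we may assume that it contains a diagonal point. The candidates are $(c,c,*)$, $(*,a,a)$ and $(b,*,b)$. They give
\[ \eta=\Big(c-1,\frac c{1-c},\frac1c\Big),\quad \Big(\frac1a,a-1,\frac a{1-a}\Big),\quad \Big(\frac b{1-b},\frac1b,b-1\Big). \]
These lines are distinct, since $1/a=-1-c\ne c-1$. By symmetry consider the first. Here $\eta_2\notin\Gamma$. If $\eta_0,\eta_1\in\Gamma$, then $\eta_0=b$ and $\eta_1=a$, whence $c^2=-1$, which is impossible. So the sum is at most $3+1+1$.

Suppose $H$ contains two triple points, say $(a,c,b)$ and $(b,a,c)$. Then $\eta=(-1/c,-1/b,-1/a)$. No entry lies in $\Gamma$, the other pairs of triple points give different lines, and every diagonal point shares a cevian with one of the two points. So the sum is $4$.

Finally suppose that $(a,c,b)$ is the only inner point of $H$. The possible diagonal points $(b,b,*)$, $(*,a,a)$, $(c,*,c)$ give $\eta=(b-1/b,*,1)$, $(1,a-1/a,*)$, $(*,1,c-1/c)$. These are distinct, since $b-1/b=1$ would imply $a=-b$. So the sum is at most $2+1+2$.

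A free addition or deletion among simple arrangements would require a line with seven points, and there is none.
\end{proof}

\begin{defin}
We call $a$ \emph{generic} if for any $k\ge2$ concurrent lines of $\Xc_a$, and any weight $w$ on them which is not small, both exponents are at least $k$.
\end{defin}

For generic $a$, and $k$ concurrent lines of which at least two are thick, we get
\begin{equation}\label{gain}
\text{gain}\ \ge\ |w|-k+1 .
\end{equation}

\begin{lemma}\label{generic}
All but finitely many $a$ are generic, among them all integers $a>324$.
\end{lemma}
\begin{proof}
A weight which is not small dominates a weight with $|w|=k$ and at least two thick lines. So it suffices to show that $\omega\ne0$ for these. Put $t_{ij}=t_i-t_j$. The weights $(1,\ldots,1)$ and $(k-1,1,0,\ldots,0)$ give $\omega=k-1$ and $\omega=t_{23}\cdots t_{2k}$. Up to the numbering of the lines, the other cases are
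\[
\begin{array}{c|c||c|c}
w&\omega&w&\omega\\ \hline
(2,1,1,0)&t_{24}+t_{34}&(2,3,0,0,0)&t_{23}+t_{24}+t_{25}\\
(2,2,0,0)&t_{23}+t_{24}&(3,1,1,0,0)&t_{24}t_{25}+t_{34}t_{35}\\
(2,1,1,1,0)&t_{25}+t_{35}+t_{45}&(1,2,2,0,0)&2-(t_{24}t_{25}+t_{34}t_{35})/t_{23}^2
\end{array}
\]
In a suitable coordinate the lines through a vertex are $\infty,0,a,b,c$, and those through a quadruple point are $\infty,0,-1,r$ with $r\in R$. Represent $\infty,0,-1,a,b,c$ by the vectors $(1,0)$, $(0,1)$, $(-1,1)$, $(a,1)$, $(-1,1+a)$, $(1+a,-a)$. Up to sign, the determinant $[ij]$ of any two of them is $1$, $a$, $a+1$ or $a^2+a+1$. After moving the first line to $\infty$, we have $t_{ij}=[ij]/([1i][1j])$ up to a common factor. Clearing denominators turns each $\omega$ in the table into a signed sum of at most four products of at most four determinants. This is a polynomial in $\ZZ[a]$ whose coefficients have absolute value at most $4\cdot3^4=324$. It remains to see that it is not the zero polynomial, since a nonzero integer root then divides its lowest nonzero coefficient.

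We check this over $\FF_2(a)$, with $a$ an indeterminate, where the determinants are still nonzero. The two entries with $k=4$ become $t_{23}$ and $t_{34}$. The four with $k=5$ become $t_2+t_3+t_4+t_5$ times a power of $t_{23}$. According as the first line is $\infty$, $0$ or $r\in R$, this sum is a nonzero multiple of $a+b+c$, of $1/a+1/b+1/c$, or of $r^2+1/r$. The first two have a pole at $a=0$, and the last is nonzero because $r$ is not constant.
\end{proof}

\subsection{Addition and deletion}

For $w:\Xc\to\ZZ_{\ge0}$ let $w_P$ be the total weight of the lines through $P$. We call $w$ \emph{admissible} if it is small at every intersection point. In other words, $w_P\le k_P-1$ whenever two thick lines meet in $P$. In particular two thick lines never meet in a double point, so at most three cevians are thick. An example is the weight $w^\triangle$ which is $2$ on the sides and $0$ elsewhere.

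\begin{lemma}\label{weights}
Let $w$ be admissible.
\begin{enumerate}
\item At most one row has total weight greater than $1$.
\item If two rows contain thick lines and no side is thick, then $|w|\le4$.
\item If at least two lines are thick, then $|w|\le5$ or $w=w^\triangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Of two rows of weight at least $2$, one contains a single thick line $L$. The thick lines of the other row pass through the two inner points of $L$. As $w(L)\ge2$, there is none at the triple point, and the one at the quadruple point has weight at most $1$. This is a contradiction.

(2) By (1), some row has weight exactly $1$. All thick lines pass through the two inner points of its thick line, so $|w|\le3+2-1$.

(3) If no cevian is thick, then only sides are thick, and any two thick sides have total weight at most $4$. The claim follows. Suppose that exactly one row contains thick lines. If $E$ is not thick, all thick lines pass through one vertex, and $|w|\le4$. If $E$ is thick, then no side is, and either $w(E)=1$ and the row has weight at most $4$, or $w(E)=2$ and each cevian has weight at most $1$. Finally suppose that two rows contain thick lines. By (2) we may assume that a side is thick. One of the two rows has weight $1$, and all other thick lines pass through the vertex of the other row. So $|w|\le1+4$.
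\end{proof}

\begin{defin}
Let $\Mc$ consist of the multiarrangements $M_w=(\Xc,1+w)$ with $w$ admissible, together with $M_*=(\Xc\setminus\{E\},1+w^\triangle)$.
\end{defin}

\begin{lemma}\label{family}
The members of $\Mc$ are free, with
\[ \exp M_w=\ms{|w|+1,6,6},\qquad \exp M_*=\ms{6,6,6}. \]
Each is joined to $\Xc$ by a chain of neighbours in $\Mc$.
\end{lemma}
\begin{proof}
Lowering a positive value $w(H)$ preserves admissibility. By Lemma~\ref{small}, the Euler multiplicity of $P\in H$ for this step is $k_P-1$. This is the Ziegler multiplicity, which has exponents $\ms{6,6}$ by (A). The claims on $M_w$ follow by induction from Thm.~\ref{adddel}.

The restriction of $M_{w^\triangle}$ to $E$ has multiplicity $3$ at $\xi_0=\infty,0,-1$ and $1$ at $a,b,c$. Since
\[ \frac{f(t)}{t(t+1)}=t-\sigma-1-\frac1t-\frac1{t+1}, \]
we get $\omega=-2\sigma-3=f(1)\ne0$ in Lemma~\ref{residue}. So the restriction has exponents $\ms{6,6}$, and $E$ can be deleted.
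\end{proof}

Thus a line can be removed from $\Xc$ once the sides have been thickened. For a special parameter this opens a path to the empty arrangement.

\begin{theor}\label{thm:detour}
If $a^3=3a+1$, then $\Xc_a$ is not recursively free, but it belongs to $\RFM$.
\end{theor}
\begin{proof}
Here $\sigma=0$ and $f=t^3-3t-1$. The roots are approximately $1.88$, $-0.35$, $-1.53$, so our standing assumption holds. By Lemmas~\ref{basic} and~\ref{family}, and since all multiarrangements of rank at most two lie in $\RFM$, it suffices to show that $M_*\in\RFM$.

Write $(x,y,z)=(x_1,x_2,x_0)$ and $F(x,y)=x^3-3xy^2-y^3$. We describe multiarrangements by their defining polynomials, so that $M_*$ is $x^3y^3z^3F(x,y)F(y,z)F(z,x)$. We need the following exponents in rank two.
\begin{itemize}
\item $x^4y^3F(x,y)$ has exponents $\ms{4,6}$, by Lemma~\ref{small} and the derivation $x^4\partial_x+y^3(3x+y)\partial_y$.
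\item $x^5y^3F(x,y)$ has exponents $\ms{5,6}$, since a derivation of degree at most $4$ annihilates $x$, and is then zero.
\item Adding the three factors of $F(z,x)$ to $x^4z^3$ gives $\ms{4,4}$, $\ms{4,5}$, $\ms{5,5}$. The first two follow as in the previous item, and the last from Lemma~\ref{residue} with $\omega=-3$.
\item Adding the three factors of $F(y,z)$ to $y^3z^3$ gives $\ms{3,4}$, $\ms{4,4}$, $\ms{4,5}$. In the first there is no derivation of degree $2$, in the second $-\omega$ is a sum of two roots of $f$, and in the third the weight is small.
\item For $r\in R$, the multiarrangement $x^4y^jF(x,y)(x-r^{-2}y)$ has exponents $\ms{5,6}$ for $j=3$, where the weight is small, and $\ms{6,6}$ for $j=4$, where $\omega=-3$.
\item $y^4z^5F(y,z)$ has exponents $\ms{6,6}$. Indeed, a derivation $y^4g\,\partial_y+z^5h\,\partial_z$ of degree $5$ satisfies $y^3g-z^4h=(\lambda y+\mu z)F(y,z)$. The coefficients of $y^2z^2$ and $yz^3$ give $\lambda=\mu=0$, so $g=h=0$.
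\end{itemize}
Start with $x^4y^3F(x,y)$ in $\CC^3$ and add $z$ three times, which gives the exponents $\ms{3,4,6}$. Then continue as in the table. The Euler multiplicities at the vertices are read off from the list, and each row is an application of Thm.~\ref{adddel}.
\[
\begin{array}{l|l|c|c}
\text{step}&\text{restriction}&\text{its exponents}&\text{new exponents}\\ \hline
\text{add }z-ax&x^4y^3F(x,y)&4,6&4,4,6\\
\text{add }z-bx&x^4y^3F(x,y)&4,6&4,5,6\\
\text{add }z-cx&x^5y^3F(x,y)&5,6&5,5,6\\
\text{add }y-az&x^4y^3F(x,y)(x-a^{-2}y)&5,6&5,6,6\\
\text{add }y-bz&x^4y^4F(x,y)(x-b^{-2}y)&6,6&6,6,6\\
\text{add }y-cz&x^4y^4F(x,y)(x-c^{-2}y)&6,6&6,6,7\\
\text{delete }x&y^4z^5F(y,z)&6,6&6,6,6
\end{array}
\]
The result is $M_*$.
\end{proof}

\emph{From now on $a$ is generic.}

\begin{propo}\label{closed}
Every free neighbour of a member of $\Mc$ belongs to $\Mc$.
\end{propo}
\begin{proof}
Let $H$ be the line whose multiplicity changes, and $m^*$ the Euler multiplicity on $H$. Consider first a free neighbour of $M_w$. By Thm.~\ref{adddel},
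\[ |m^*|\in\{12,\ |w|+7\}. \]
Lowering a positive weight does not leave $\Mc$, so there are three cases.

\emph{A line $H\notin\Xc$ is added.} The weights at the points of $H$ remain small, so $m^*(P)=w_P+1$. Lemma~\ref{basic} gives $|m^*|\ge|w|+8$. Hence $|m^*|=12$ and $|w|\le4$, and the new exponents are $\ms{|w|+2,6,6}$. This is impossible, since there is still a multiple of $\theta_E$ of degree $|w|+1$.

\emph{The weight of $H\in\Xc$ is raised, and the new weight is not admissible.} If the new weight is small at $P\in H$, then $m^*(P)=k_P-1$. Otherwise both new exponents at $P$ are at least $k_P$, so $m^*(P)=w_P+1\ge k_P$. Therefore
\[ |m^*|=12+\sum(w_P+2-k_P)>12, \]
where the sum is over the points of the second kind. It follows that $|m^*|=|w|+7$ and $|w|\ge6$. If $w$ has only one thick line, there is only one such point, and $|m^*|=|w|+14-k_P\ge|w|+9$, a contradiction. So $w=w^\triangle$ by Lemma~\ref{weights}, and the sum must be $1$. But if $H$ is a side, both its vertices contribute $1$. Any other $H$ meets a side in a double point, which contributes $2$.

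\emph{A line $H$ of weight $0$ is removed.} At $P\in H$ there is a multiple of $\theta_E$ of degree $w_P+1$ which is not divisible by $\alpha_H$. So $m^*(P)\le w_P+1$ and $|m^*|\le|w|+6$. Hence $|m^*|=12$ and $|w|\ge6$. As $\Xc\setminus\{H\}$ is not free, (C) shows that at least two lines are thick. So $w=w^\triangle$, and $m^*(P)=w_P+1$ for all $P$. If $H$ were a cevian, the exponents at its vertex would drop from $\ms{4,5}$ to $\ms{4,4}$, giving $m^*(P)=4<5$. Thus $H=E$, and the neighbour is $M_*$.

A free neighbour of $M_*$ requires $|m^*|=12$. Adding a new line $H$ which meets $\Xc\setminus\{E\}$ in $n$ points gives $|m^*|=6+n$, so $H=E$ by Lemma~\ref{basic}. For the other changes, Lemma~\ref{small} and genericity give the following values of $|m^*|$.
\[
\begin{array}{l|c|c}
&\text{lowered}&\text{raised}\\ \hline
\text{side}&4+4+1+1+1=11&5+5+1+1+1=13\\
\text{cevian}&4+3+1+1+1+1=11&5+3+2+2+1+1=14
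\end{array}
\]
None of them is $12$.
\end{proof}

The next lemma lets us recognize a member of $\Mc$ from ten or eleven of its lines.

\begin{lemma}\label{ten}
Let $\Bc\subseteq\Xc$ with $|\Bc|\ge10$, and let $w$ be admissible and zero outside $\Bc$. If $(\Bc,1+w)$ is free, then it belongs to $\Mc$, except possibly when $|\Bc|=10$, $|w|=5$ and at least two lines are thick.
\end{lemma}
\begin{proof}
Let $j=13-|\Bc|$. We may assume $j\in\{1,2,3\}$. Put $N=12-j$ and $e=|w|+1$. Removing a line lowers $\sum_P(k_P-1)$ by at most $6$, so for $\Bc$ this sum is at least $48-6j=N+36-5j$. Since $36-5j>N^2/4$, (D) shows that the simple arrangement $\Bc$ is not free. By (C) at least two lines are thick, so $3\le e\le7$.

Let $G$ be the sum of the gains at the intersection points of $\Bc$. By (D),
\[ \frac{(N+e)^2}3\ \ge\ \sum_P(w_P+1)(k_P-1)+G\ \ge\ 36-5j+eN+G, \]
where $k_P$ now refers to $\Bc$. For $j=1,2,3$ this says that $3G$ is at most
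\[ e^2-11e+28,\qquad e^2-10e+22,\qquad e^2-9e+18, \]
respectively. As $G\ge0$, we have $e+j\le6$, or $e=7$, or the excluded case $(j,e)=(3,6)$.

Suppose $e+j\le6$. A derivation in $D(\Bc)$ of degree less than $e$, multiplied by the $j$ missing linear forms, lies in $D(\Xc)$ and has degree at most $5$. So it is a multiple of $\theta_E$. Hence the multiple of $\theta_E$ of degree $e$ has minimal degree in $D(\Bc,1+w)$, and is part of a basis. Replacing it by $\theta_E$ gives a basis of $D(\Bc)$ by Saito's criterion, a contradiction.

Suppose $e=7$, so that $w=w^\triangle$. By \eqref{gain} at the vertices, $G$ is at least the number of missing cevians, which is at least $j-1$. But $3G\le0,1,4$ for $j=1,2,3$. So $j=1$ and no cevian is missing, which gives $M_*$.
\end{proof}

\subsection{Restriction}

Throughout this subsection we fix a free triple $(\Ac,m)$, $(\Ac',m')$, $(\Ac'',m^*)$ in $\CC^4$ with distinguished hyperplane $H$, and assume that
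\[ (\Ac'',m^*)=(\Ac'',1+w)\in\Mc. \]
Thus $\Ac''$ is $\Xc$ or $\Xc\setminus\{E\}$. The numbers $k_P$ now refer to $\Ac''$, and a line of $\Ac''$ is thick if $w$ is positive on it.

We regard $H$ as the plane at infinity of an affine $3$-space. Every other $K\in\Ac$ is an affine plane, which lies \emph{over} the line $K\cap H\in\Ac''$. Let $s(\ell)$ be the number of planes over $\ell$, and call $\ell$ \emph{split} if $s(\ell)\ge2$. If $E\notin\Ac''$ we put $s(E)=1$.

\begin{lemma}\label{split}
\begin{enumerate}
\item If $K$ lies over $\ell$, then $m(K)\le1+w(\ell)$, with equality if $\ell$ is not split. If some split line is not thick, then $m(H)=1$.
\item The function $s-1$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The derivation $\theta_\ell$ of degree $m^*(\ell)$ is not divisible by $\alpha_H$, so $\theta_\ell(\alpha_K)$ is a nonzero multiple of $\alpha_K^{m(K)}$. This gives the inequality, and equality is clear if $\Ac_\ell=\{H,K\}$. If $\ell$ is split and $m^*(\ell)=1$, then $\theta_\ell$ is a scalar multiple of $\theta_E$ by Lemma~\ref{small}, so $m(H)=1$.

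(2) Localize at an intersection point $P$ of $\Ac''$. By Lemma~\ref{small}, $D(\Ac''_P,m^*)$ contains a derivation of degree $k_P-1$ which is not a multiple of $\theta_E$. By Thm.~\ref{adddel} it lifts to some $\theta\in D(\Ac_P,m)$. By (A), $\theta-(\theta(\alpha_H)/\alpha_H)\theta_E$ restricts to a nonzero element of $D(\Ac''_P,s)$ of degree $k_P-1$. Since $a$ is generic, $s-1$ is small at $P$.
\end{proof}

\begin{lemma}\label{local}
Let $P$ be a point with $k=k_P\ge3$, and let $\ell\in\Ac''_P$ be such that no other line through $P$ is split. Assume that one of the following holds:
\begin{center}
\textup{(a)} $\ell$ is not split;\quad \textup{(b)} $\ell$ is not thick;\quad \textup{(c)} $k=3$;\quad \textup{(d)} $k=5$ and $s(\ell)=2$.
\end{center}
Then the planes over any two other lines through $P$ intersect inside a plane over $\ell$. In cases \textup{(a)} and \textup{(d)} there is an affine line $g_P$ with direction $P$ which lies on a plane over each of the $k$ lines through $P$.
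\end{lemma}
\begin{proof}
Projection from $P$ turns $\Ac_P$ into a line arrangement in a plane. It consists of the line at infinity, $s=s(\ell)$ parallel lines which we call \emph{verticals}, and $k-1$ lines in other, distinct directions which we call \emph{sections}. Let $x$ and $u$ be the total weights, with respect to $m$, of the verticals and of the sections. Then $w_P=w(\ell)+u$, and the sections have total multiplicity $n=k-1+u$.

By Thm.~\ref{adddel}, the exponents of $(\Ac_P,m)$ are $\ms{w_P+1,k-1,d}$ with $d=m(H)+s+x-w(\ell)-1$. The points at infinity contribute $d(w(\ell)+1)+m(H)n$ to the sum in (D). So the affine intersection points contribute
\[ (w_P+1)(k-1)+(s+x-w(\ell)-1)n. \]
Let $G$ be the sum of their gains. Let $Z$ be the sum of $j-1$ over the affine intersection points on no vertical, where $j$ is the number of lines through the point. By the definition of the gain, the same contribution equals
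\[ s(k-1)+Z+x(k-1)+u(s+k-2)+G. \]
Comparing the two expressions gives
\begin{equation}\label{ZG}
Z+G=\varepsilon u,\qquad\text{where }\varepsilon=x-w(\ell).
\end{equation}
We have to show that $Z=0$. In cases (a) and (b), $\varepsilon=0$ by Lemma~\ref{split}(1). In case (c), if $Z>0$ then the two sections cross the verticals in double points only. This gives $G\ge xu$, contradicting \eqref{ZG}.

In case (d), assume $Z>0$, so that $\varepsilon,u\ge1$. Both verticals have weight at most $w(\ell)$, hence at least $\varepsilon$. In particular $\ell$ is thick, and admissibility gives $\varepsilon+u\le w_P\le4$. Form the simple bipartite graph whose nodes are the intersection points on the two verticals and whose edges are the four sections. Two sections cross off the verticals exactly if they are disjoint edges. The lines through an affine point have the directions of some of the lines through $P$, so \eqref{gain} applies. A node of degree $t$ whose edges have total weight $v\ge1$ therefore has gain at least $\varepsilon+v-t$. For $t=1$ it has gain at least $\varepsilon v$.

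Call an edge \emph{interior} if neither end has degree one. Let $u'$ be the total weight of the interior edges, and let $G'$ be the part of $G$ that does not come from nodes of degree one. Then $G-G'\ge\varepsilon(u-u')$, so we obtain a contradiction once we show that $Z+G'>\varepsilon u'$. This is clear if $u'=0$. Otherwise there are three possibilities for the graph.
\begin{itemize}
\item There is one interior edge. One of its ends has degree $2$, the other has degree $2$ or $3$, and $Z\ge2$. So $Z+G'\ge\varepsilon+u'+\max(0,\varepsilon+u'-3)$, which exceeds $\varepsilon u'$ because $\varepsilon+u'\le4$.
\item The graph is a path with four edges, and $Z=3$. If $\varepsilon\ge2$, then $G'\ge2u'\ge\varepsilon u'-1$. If $\varepsilon=1$, the middle node gives $G'\ge u'-1$.
\item The graph is a $4$-cycle, and $Z=2$. If $\varepsilon\ge2$, again $G'\ge2u'\ge\varepsilon u'-1$. If $\varepsilon=1$ we need $G'\ge u'-1$, which is trivial for $u'=1$. For $u'=2$, either a node has $v=2$, or two opposite edges are thick and cross in a double point of gain $1$. For $u'=3$, the four nodes give $G'\ge2u'-4=2$.
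\end{itemize}
Thus $Z=0$ in all cases.

Finally, the corners of a triangle of sections lie on three different verticals. So if $s\le2$, all sections pass through one point of a vertical, and this point corresponds to $g_P$.
\end{proof}

\begin{propo}\label{lift}
Some localization of $(\Ac,m)$ is isomorphic to a member of $\Mc$.
\end{propo}
\begin{proof}
For an affine point $p$, let $\Bc\subseteq\Ac''$ be the set of lines over which there is a plane through $p$. The localization at $p$ is free, and by Lemma~\ref{split}(1) it is isomorphic to $(\Bc,1+w')$ with $w'\le w$. Call $p$ \emph{rich} if $|\Bc|\ge11$, or if $|\Bc|=10$ and some thick line is not in $\Bc$. If $p$ is rich, the exception in Lemma~\ref{ten} cannot occur: it would force $|w|\ge6$, hence $w=w^\triangle$, and then $|w'|\le4$. So it suffices to find a rich point.

Call $P$ \emph{good} if it satisfies (a) or (d) of Lemma~\ref{local}. If two good points $P,P'$ are joined by a line of $\Ac''$ which is not split, then $g_P$ and $g_{P'}$ are coplanar and not parallel, so they meet. Lemma~\ref{local} also gives the following rule.
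\begin{itemize}
\item[$(*)$] Let $\ell$ pass through an inner point $P$. Assume that no other line through $P$ is split and that two of these other lines are in $\Bc$. Then $\ell\in\Bc$, unless $k_P=4$ and $\ell$ is thick.
\end{itemize}
We distinguish three cases, using throughout that $s-1$ is admissible.

\medskip
\emph{Case 1: neither $E$ nor any cevian is split.} Let $x_{i+1}-rx_{i+2}=h_{i,r}$ be the plane over $L_{i,r}$. All inner points are good, which means that
\[ h_{0,r}+r\,h_{1,r'}+h_{2,r''}/r''=0 \]
for each permutation $(r,r',r'')$ of $(a,b,c)$. Exchanging $r'$ and $r''$ and subtracting gives $r(h_{1,r'}-h_{1,r''})=h_{2,r'}/r'-h_{2,r''}/r''$. The sum of these equations over the cyclic permutations is a nontrivial linear relation among the three $h_{1,r}$. So a solution is determined by two of the $h_{1,r}$ and one of the $h_{2,r}$. Concurrent planes already give a three-dimensional space of solutions. Hence the nine planes pass through one point $p$.

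Suppose that $E\notin\Ac''$, so that $w=w^\triangle$. The nine cevians alone have $\sum_P(k_P-1)=27$, and are not free by (D), as $27-8>4^2$. So $\Bc$ contains a side, and $p$ is rich.

Suppose that $E\in\Ac''$. Then $E\in\Bc$, because the quadruple points are good. By Lemma~\ref{ten} we are done unless $\Bc$ contains no side, no side is thick, and $|w|=5$. In that situation Lemma~\ref{weights}(2) yields a vertex $P$ on no thick line. Both sides through $P$ are split, since otherwise Lemma~\ref{local}(b) would put one of them into $\Bc$. Let $s\ge s'\ge2$ be the numbers of planes over them, so $s+s'\le6$. By Lemma~\ref{split}(1), $(\Ac_P,m)$ is simple, with exponents $\ms{1,4,s+s'-1}$. Its affine part is an $s\times s'$ grid together with three lines which meet in a point on no grid line. Each of the three meets the grid lines in at least $s$ points, so (D) gives
\[ 4(s+s'-1)\ge ss'+3s+2. \]
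This fails for $(s,s')=(3,2)$ and $(4,2)$, and is an equality for $(2,2)$ and $(3,3)$. So $s=s'$, and each of the three lines passes through $s$ nodes of the grid. They are then the graphs of affine bijections with slopes $a,b,c$ between the same two $s$-element subsets of $\CC$. Comparing diameters gives $|a|=|b|$, a contradiction.

\medskip
\emph{Case 2: no side is split, or all three lines of some row are split.} There are two good vertices joined by a side which is not split. Under the first assumption this follows from Lemma~\ref{weights}(1), applied to $s-1$. Under the second, the other two rows and the side joining their vertices are not split, and the remaining sides have $s\le2$. Let the vertices be $v_1,v_2$, and let $p=g_{v_1}\cap g_{v_2}$. Then $\Bc$ contains the sides and rows $1$ and $2$, which are nine lines.

In the hexagon formed by rows $1$ and $2$, at most two edges are split, and if there are two they are adjacent. Call a corner \emph{clear} if neither of its two edges is split. There are at least three consecutive clear corners, and they lie on different lines of row $0$. If two clear corners on different lines of row $0$ have $k_P=3$, then $|\Bc|\ge11$ by $(*)$. Otherwise $E\in\Ac''$, two edges are split, and the clear corners are one triple point and two quadruple points. The triple point gives a tenth line of $\Bc$. At most one line of row $0$ is split, so one of the two quadruple points lies on no split cevian. By $(*)$, either $E\in\Bc$ or $E$ is thick. So $p$ is rich.

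\medskip
\emph{Case 3: neither of the previous cases applies.} Then some side is split, so $E$ is not, and hence some cevian is split. No row is entirely split. We only use incidences here, so we may permute the indices freely. We claim that we can arrange for row $2$ to contain no split line and for $v_2$ to be good. If two rows contain split lines, call them $0$ and $1$. Then the split side is $C_2$, and no line through $v_2$ is split. If only row $0$ contains split lines, then $C_0$ is not split and $(s(C_1)-1)+(s(C_2)-1)\le3$. We choose the numbering so that $s(C_1)\le2$, and the claim follows.

In both situations the hexagon $P_1\cdots P_6$ formed by rows $0$ and $1$ can be labelled so that the split cevians are among $P_1P_2$, $P_2P_3$, $P_3P_4$. The points $v_2,P_5,P_6$ are good, not collinear, and pairwise joined by lines which are not split. So $g_{v_2},g_{P_5},g_{P_6}$ meet pairwise and are not coplanar. Hence they have a common point $p$. The set $\Bc$ contains the five lines through $v_2$, the cevians $P_4P_5$, $P_5P_6$, $P_6P_1$, and $E$ if $E\in\Ac''$.

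Apply $(*)$ to $P_1P_2$ at $P_1$ and to $P_3P_4$ at $P_4$. If $E\notin\Ac''$, both lines are in $\Bc$. This makes ten lines other than the thick line $C_2$. If $E\in\Ac''$, one of $P_1,P_4$ is a triple point and gives a tenth line, while the other line is in $\Bc$ or is thick. In either case $p$ is rich.
\end{proof}

\subsection{The main theorem}

\begin{theor}\label{thm:main}
For all but finitely many real numbers $a$, and in particular for $a=1000$, the arrangement $\Xc_a$ is free but does not belong to $\ADR$. More generally, no multiarrangement which has $\Xc_a$ as a localization belongs to $\ADR$.
\end{theor}
\begin{proof}
By Lemma~\ref{generic} we may assume that $a$ is generic, and $\Xc_a$ is free by Lemma~\ref{basic}. Let $\Uc$ be the class of free multiarrangements, in any space $V$, such that no localization at a subspace $U$ of codimension three, viewed in $V/U$, is isomorphic to a member of $\Mc$. It contains the empty arrangements. Since $\Xc_a\in\Mc$, it suffices to prove that $\ADR\subseteq\Uc$.

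Consider a free triple. The localizations of $(\Ac,m)$ and $(\Ac',m')$ at any $U$ are free, and they are equal or neighbours. By Prop.~\ref{closed},
\[ (\Ac,m)\in\Uc\iff(\Ac',m')\in\Uc. \]
Suppose that the localization of $(\Ac'',m^*)$ at $U\subseteq H$ belongs to $\Mc$. Localizing the whole triple at $U$ gives a free triple in the four-dimensional space $V/U$, and Prop.~\ref{lift} shows that $(\Ac,m)\notin\Uc$. Therefore
\[ (\Ac,m)\in\Uc\ \Longrightarrow\ (\Ac'',m^*)\in\Uc. \]
So if two members of a free triple lie in $\Uc$, the third does too.
\end{proof}

\begin{remar}
Free arrangements of at most $12$ planes in $\CC^3$ are recursively free \cite[Thm.~1.1]{ACKN}. Hence the number $13$ is minimal in $\CC^3$ for both Thm.~\ref{thm:detour} and Thm.~\ref{thm:main}. The two theorems concern arrangements with the same intersection lattice. So for simple arrangements over $\CC$, membership in $\RFM$ or in $\ADR$ is not determined by the lattice.
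\end{remar}

\begin{remar}
There is an irreducible free arrangement over $\QQ$ outside $\ADR$ in every rank $n\ge3$. Adjoin coordinates $z_1,\ldots,z_{n-3}$ and the hyperplanes $z_j=0$, $z_j=x_0$ to $\Xc_{1000}$. By Saito's criterion, a basis consists of $\theta_E$, the derivations $z_j(z_j-x_0)\partial_{z_j}$, and two basis elements of $D(\Xc_{1000})$ which annihilate $x_0$. The new arrangement has $\Xc_{1000}$ as a localization.
\end{remar}

\begin{remar}
The class $\Uc$ is closed under localizations and products, as is $\RFM$ by \cite{HRS}. It is also closed under Ziegler restrictions of its simple members: doubling $H$ gives a free neighbour whose restriction to $H$ is $(\Ac'',\kappa)$, see \cite[Prop.~5.2]{ATW08} and its proof. So Thm.~\ref{thm:main} remains true if these three operations are allowed as well. We do not know whether it remains true if one allows every free restriction $\Ac''$ of a simple member, without asking that $\Ac'$ be free.
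\end{remar}

\begin{remar}
The multiarrangement $M_*$ is free although its underlying arrangement is not, and its weight sits on a triangle. In this it resembles the free multiplicities on the $X_3$ arrangement classified by DiPasquale and Wakefield \cite{DW}, which suggested that $E$ might become removable after thickening the sides.
\end{remar}

\end{document}
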